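\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\STOP}{\mathit{STOP}}
\newcommand{\SKIP}{\mathit{SKIP}}
\newcommand{\DIV}{\mathit{DIV}}
\newcommand{\inter}{\mathbin{|||}}
\newcommand{\semi}{\mathbin{;}}
\newcommand{\tick}{\checkmark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\vis}{\mathsf{vis}}
\newcommand{\sil}{\mathsf{sil}}
\newcommand{\inc}{\mathit{inc}}
\newcommand{\dec}{\mathit{dec}}
\newcommand{\dv}[1]{[#1{\uparrow}]}

\title{A Classification of CSP Architectures\\ for Exact Livelock Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
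\maketitle

\begin{abstract}
Livelock freedom is undecidable for CSP, and the static analyses in use are
sound but incomplete. We determine on which network architectures an exact
analysis is possible. Group the components of a network into \emph{blocks},
placing two components together when no single event separates them. We show
that different blocks interact only through event counts, whereas two
components of one block can exchange arbitrary messages. For components that
recurse through sequential composition, interleaving or both, this puts every
architecture into one of four classes: livelock freedom is in coNP,
EXPSPACE-complete, equivalent to non-reachability in pushdown vector addition
systems, or undecidable. For finite-state networks, the same notion separates
polynomial-time, coNP-complete and PSPACE-complete families. The analysis
remains exact under recursion through synchronisation and hiding if the
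recursive processes have one visible event. With two events the problem is
undecidable.
\end{abstract}

\section{Introduction}

A concurrent system \emph{livelocks} when it goes on computing but stops
communicating with its environment. In CSP this typically happens because the
traffic between components is hidden, so that an endless exchange among them
becomes an endless sequence of silent steps. Whether such an exchange can occur
depends on all the components at once. The question is therefore expensive for
finite-state systems, and undecidable in general.

Ouaknine, Palikareva, Roscoe and Worrell~\cite{OPRW} proposed to avoid the
global state space by a static analysis, which combines small summaries of the
subterms of a process. Their analysis applies to all of CSP and is fast, but it
may be inconclusive, even on two small synchronised components. This raises the
question of how much of the imprecision is forced. For which ways of connecting
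components is there an exact analysis, and when can it avoid state explosion?

We answer this question in terms of the \emph{architecture} of a network, which
records the kind of recursion each component may use and the events that the
components share. Two components lie in the same \emph{block} if they are
connected and remain so when any one event is deleted. We prove three theorems.
\begin{itemize}
\item Theorem~\ref{thm:main} classifies all architectures. Livelock freedom is
undecidable exactly when some block contains two components with a stack, or
contains, besides some other component, one that mixes a stack with
interleaving. The decidable architectures fall into three further classes,
which can also be read off the blocks.
\item Theorem~\ref{thm:finite} treats families of finite-state networks. With
small blocks the problem is in coNP, and it is in polynomial time if each block
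also has few connections to others. With large blocks it is PSPACE-complete,
whatever their shape.
\item Theorem~\ref{thm:rec} extends the exact analysis to recursion through
parallel composition and hiding, for recursive processes with one visible
event. It also shows that one cannot be replaced by two.
\end{itemize}
The dividing line is thus neither acyclicity nor bounded treewidth. A ring in
which neighbours share one event is a single block, and so is a pipeline in
which they share two.

Two facts lie behind all three theorems. Runs of different blocks can be merged
as soon as they agree on how often each shared event occurs, so a block can be
replaced by a set of vectors. Within a block, any two components are joined by
two paths with no event in common. They can signal to each other by the extent
to which one path runs ahead of the other, and this works even if the sender
consists of unboundedly many uncoordinated threads.

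Earlier work on livelock in CSP has mostly sought sufficient conditions; besides
\cite{OPRW}, see Roscoe~\cite{Ros97} and Conserva Filho et al.~\cite{COSC}.
Architectures have been classified in the asynchronous setting, for
reachability: by La Torre, Madhusudan and Parlato~\cite{LMP} and Heu{\ss}ner et
al.~\cite{HLMS} for FIFO channels and stacks, and by Clemente, Herbreteau and
Sutre~\cite{CHS} for FIFO and unordered channels. We know of no such
classification for handshake communication, where a connection may consist of a
single event and an event may involve many parties.

The closest precedent for our signalling scheme comes from distributed
computing. Censor-Hillel, Cohen, Gelles and Sela~\cite{CCGS} showed that
messages without content suffice for general computation in 2-edge-connected
networks, and not in others. We take from them the idea that two disjoint paths
can replace message content. Our encoding is different, since it has to work
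with multiway handshakes and multithreaded senders. The hard problems from
which we reduce are classical, and it was known that a finite control makes
stacks with interleaving undecidable~\cite{BH}. For blocks that combine a stack
with counters we rely on the recent theorem of Guttenberg, Keskin and
Meyer~\cite{GKM} that reachability in pushdown vector addition systems is
decidable.

\section{CSP Networks: Syntax and Conventions}

We use CSP as in~\cite{OPRW,Ros97}, over a finite set of events:
\[
\begin{array}{rcl}
P &::=& \STOP \mid \SKIP \mid \DIV \mid a\to P \mid P\sqcap P \mid
P\mathbin{\Box}P \mid P\parallel_A P \mid{}\\
&& P\semi P \mid P\setminus A \mid P[R] \mid X \mid \mu X.P .
\end{array}
\]
We write $\inter$ for the interleaving operator $\parallel_\emptyset$, and we
use systems of equations in place of $\mu$ where convenient.

A \emph{component} is a closed term in which every parallel operator is an
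interleaving. There are four \emph{types} of component:
\begin{center}
\begin{tabular}{ll}
\emph{finite} & uses neither $\semi$ nor $\inter$,\\
\emph{stack} & may use $\semi$ but not $\inter$,\\
\emph{bag} & may use $\inter$ but not $\semi$,\\
\emph{mixed} & may use both.
\end{tabular}
\end{center}
Hiding and renaming are allowed anywhere in a component, including under
recursion. A finite component has all four types. A component is \emph{plain}
if it is given by equations without hiding or renaming. Our decidability
results hold for all components, and our complexity bounds refer to plain ones.
A plain finite component is, in effect, an explicit finite transition system.

An \emph{architecture} consists of a finite set of \emph{nodes}, each with a
type, and a finite set of \emph{shared events}, each with a set of at least two
nodes as its \emph{participants}. A \emph{network} over it assigns to each node
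a component of the node's type. This component may perform the shared events of
that node and any number of private events. The network also specifies a set
$H$ of \emph{hidden} events, and the remaining events are \emph{visible}. It
denotes the process obtained by putting the components in parallel, with each
shared event synchronised among all its participants, and then hiding $H$.

\section{Operational and Denotational Semantics}\label{sec:sem}

\subsection{Runs and denotations}

A \emph{run} is a finite or infinite path of the operational semantics from the
initial state. It need not be maximal. A process \emph{has a livelock} if it
has an infinite run with only finitely many visible events, and is
\emph{livelock-free} otherwise. We consider runs of a network before $H$ is
hidden, so that hidden events keep their names. A network can terminate only as
its last step, and we disregard that step.

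We also use the model of traces and divergences, for which see
\cite[Chap.~8]{Ros97} and \cite[Section~3]{OPRW}. It is ordered by reverse
inclusion $\sqsubseteq$, with $\DIV$ at the bottom, and every extension of a
divergence counts as both a trace and a divergence. All operators are
continuous, recursion denotes the least fixed point, and $\Box$ coincides with
$\sqcap$. The model agrees with the operational semantics. In particular, a
process is livelock-free if and only if it has no divergences, so a component
may be replaced by any other with the same denotation.

\begin{lemma}\label{lem:nf}
Every component can be effectively replaced by a system of equations of the
same type, with the same denotation, whose right-hand sides have the forms
\[
\STOP,\quad \SKIP,\quad a\to Y,\quad Y\sqcap Z,\quad Y\semi Z,\quad Y\inter Z .
\]
Here $a$ is an event or $\tau$, and unfolding a variable takes one $\tau$-step.
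For plain components this takes polynomial time.
\end{lemma}

The proof is in Appendix~\ref{app:nf}. From now on components have this form.
A stack component is then a pushdown system, whose stack holds the pending
right operands of $\semi$. A bag component is a counter system, with a counter
for the number of threads in each local state.

\subsection{Results from the literature}

A \emph{VASS} is a finite automaton with counters over $\N$, which it can
increment and decrement but not test for zero. A \emph{PVASS} has a stack as
well, and accepts in a final state with empty stack and all counters zero.
\emph{PVASS reachability} asks whether there is an accepting run. The
\emph{Parikh image} of a language is the set of vectors of letter counts of its
words. We use the following results.

\begin{enumerate}
\item[(F1)] PVASS reachability is decidable~\cite{GKM}. It is Ackermann-hard,
already without the stack~\cite{CO,Ler}.
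\item[(F2)] The Parikh image of a context-free grammar is defined by an
existential Presburger formula computable in polynomial time~\cite{VSS}. It is
also the Parikh image of a finite automaton computable in exponential
time~\cite{EGKL}. Satisfiability of existential Presburger formulas is in NP.
\item[(F3)] Over a fixed alphabet, the Parikh image of a finite automaton can
be written in polynomial time as a union of linear sets with boundedly many
periods~\cite{KT}. Integer programming in a fixed number of variables takes
polynomial time~\cite{Len}.
\item[(F4)] Reachability of a control state in a VASS is
EXPSPACE-hard~\cite{Lip}. Whether some run visits a given control state
infinitely often can be decided in space exponential in a polynomial of the
number of counters and polylogarithmic in the number of states~\cite{Hab}.
\end{enumerate}

\section{Blocks and Profiles}\label{sec:blocks}

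A \emph{path} from node $u$ to node $v$ is a sequence of distinct shared events
in which $u$ participates in the first, $v$ participates in the last, and
consecutive events have a common participant.

\begin{definition}
Two nodes lie in the same \emph{block} if they are equal, or if they are joined
by a path and, for every event, by a path that avoids that event. This is an
equivalence relation. A \emph{link} is a shared event whose participants do not
all lie in one block.
\end{definition}

We also regard a block as a process, namely the parallel composition of its
components.

\begin{lemma}\label{lem:forest}
The bipartite graph that joins each link to the blocks participating in it is a
forest.
\end{lemma}

\begin{proof}
Suppose that $B_1,e_1,B_2,\dots,B_k,e_k$ is a cycle, with $k\ge2$. When one
event is deleted, the nodes of each block stay connected to one another, and at
least one of the two arcs of the cycle from $B_1$ to $B_2$ survives. So
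$B_1=B_2$, a contradiction.
\end{proof}

\subsection{Merging runs}

Occurrences of an event in a run are counted in $\N\cup\{\omega\}$.

\begin{lemma}\label{lem:merge}
Let a run $\rho_B$ be given for each block $B$. There is a run of the network
whose projection to each $B$ is $\rho_B$ if and only if every link occurs
equally often in the runs of all the blocks that participate in it.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, list the blocks in
breadth-first order in the forest. Each block then shares at most one event
with the earlier ones. It therefore suffices to merge two runs that share at
most one event $e$ and contain it equally often.

Cut both runs at the occurrences of $e$. Execute the first segment of each run,
then $e$ jointly, then the second segment of each, and so on. If $e$ occurs
only finitely often, finish by interleaving the two remainders so that every
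step of each is eventually taken.
\end{proof}

Give each transition of a block a \emph{letter}. If its label is a link, the
letter is that link. Otherwise the letter is $\vis$ for a visible event, and
$\sil$ for a hidden event or $\tau$.

\begin{definition}
Let $I$ be a set of letters of a block $B$. Consider the runs of $B$ in which
the letters occurring infinitely often are exactly those of $I$. The
\emph{profile} $\Prof_I(B)$ is the set of vectors that count, in such a run,
the occurrences of each link outside $I$.
\end{definition}

The set $I$ plays the part of a fair/co-fair pair in~\cite{OPRW}. The finite
counts are the additional information that makes the summary exact.
Lemma~\ref{lem:merge} gives the following criterion at once.

\begin{corollary}\label{cor:crit}
A network has a livelock if and only if there are a set of letters $I_B$ for
each block $B$, and a value $x_e\in\N\cup\{\omega\}$ for each link $e$, such
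that:
\begin{enumerate}
\item for each link $e$ of $B$, we have $e\in I_B$ exactly when $x_e=\omega$;
\item for each $B$, the finite values $x_e$ of its links form a vector in
$\Prof_{I_B}(B)$;
\item some $I_B$ is non-empty, and no $I_B$ contains $\vis$ or a visible link.
\end{enumerate}
\end{corollary}

\subsection{Computing profiles}

\begin{lemma}\label{lem:prof}
Given $B$ and $I$, one can construct the following devices with Parikh image
$\Prof_I(B)$.
\begin{enumerate}
\item[(a)] A finite automaton, if all nodes of $B$ are finite. This takes time
polynomial in the size of the transition system of $B$.
\item[(b)] A context-free grammar, if $B$ is a single node, or consists of
finite nodes and at most one stack node.
\item[(c)] A PVASS, if $B$ has no mixed node and at most one stack node.
\end{enumerate}
In (b) and (c) the construction takes polynomial time if the components are
plain and the numbers of nodes and links of $B$ are bounded.
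\end{lemma}

The proof is in Appendix~\ref{app:prof}. In each case, infinite runs are
replaced by finite ones that end in repeatable loops.

Call an architecture \emph{admissible} if each of its blocks falls under (b)
or~(c). Equivalently, no block contains two stack nodes, and no block contains
a mixed node together with another node.

\section{Communication Within a Block}\label{sec:chan}

We now show that a block imposes no restriction on communication. Let $u\ne v$
lie in the same block. By Menger's theorem, applied with unit capacities on
events, there are two paths $e_1,\dots,e_p$ and $f_1,\dots,f_q$ from $u$ to $v$
with no event in common. They can be found in polynomial time.

Shorten both paths as far as possible by omitting events. On each path, $u$
then participates only in the first event, and $v$ only in the last. Any other
node participates in at most two events of the path, and these are consecutive.

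Turn every node other than $u$ and $v$ into a \emph{relay}. A relay treats the
two paths independently. If it participates in two events of a path, it
performs them alternately, starting with the earlier one. If it participates in
one, it always allows it. It performs no other events. Relays are finite
components.

Put $e=e_1$, $f=f_1$, $e'=e_p$ and $f'=f_q$, and let $c\ge\max(p,q)$. Writing
$\#a$ for the number of occurrences of $a$ so far, we have at every moment
\begin{equation}\label{eq:lag}
0\le \#e-\#e'<c \qquad\text{and}\qquad 0\le \#f-\#f'<c .
\end{equation}

Given an alphabet $\Gamma=\{\gamma_1,\dots,\gamma_g\}$, set
$K(\gamma_i)=(g+i)c$. Distinct values of $K$ differ by at least $c$, and
\begin{equation}\label{eq:two}
2\min K>\max K+c .
\end{equation}
Let $P$ be a plain component over $\Gamma$, and let $Q$ be a plain stack
component over $\Gamma$. Form $\widehat P$ by replacing each prefix $\gamma$ in
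$P$ with the \emph{message} $e^{K(\gamma)}f^{K(\gamma)}$, read as a sequence of
prefixes. Form $\widehat Q$ in the same way with $e'$ and $f'$. These have the
same types as $P$ and $Q$. Place $\widehat P$ at $u$ and $\widehat Q$ at $v$.
Note that several threads of $\widehat P$ may be part way through their
messages at the same time.

\begin{lemma}\label{lem:chan}
In this network:
\begin{enumerate}
\item[(i)] any runs of $P$ and $Q$ with the same finite trace can be simulated
together, message by message;
\item[(ii)] whenever $\widehat Q$ has just completed the messages of a word
$w\in\Gamma^*$, the word $w$ is a trace of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pass each occurrence of $e$ or $f$ along the whole of its path before
starting the next.

For (ii), say that a message of $\widehat P$ has \emph{turned} once its first
$f$ has occurred. Let $t_0$ be the start of the run, and let $t_r$ be the
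moment at which $\widehat Q$ completes its $r$th message. Let $S_r$ be the sum
of $K$ over the first $r$ letters of $w$. We claim that at time $t_r$ exactly
$r$ messages of $\widehat P$ have turned, that all of them are complete, and
that in order of completion they spell the first $r$ letters of $w$. This is
trivial for $r=0$.

Assume the claim for $r$, and let $\gamma$ be the next letter of $w$. At time
$t_{r+1}$ we have $\#e'=\#f'=S_r+K(\gamma)$. So \eqref{eq:lag} gives
\[
\#f\ge S_r+K(\gamma) \qquad\text{and}\qquad \#e<S_r+K(\gamma)+c .
\]
By the first inequality, some further message has turned. A message that has
turned has performed all its occurrences of $e$. By the second inequality and
\eqref{eq:two}, only one further message has therefore turned. Let it encode
$\delta$.

Now $\#f\le S_r+K(\delta)\le\#e$. Hence $K(\gamma)\le K(\delta)<K(\gamma)+c$,
which forces $\delta=\gamma$. It follows that $\#f=S_{r+1}$, so this message is
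complete. This proves the claim.

A thread of $\widehat P$ continues only after completing its message. We thus
obtain a run of $P$ by performing each letter when its message is completed and
ignoring incomplete messages. By the claim, this run has trace $w$.
\end{proof}

\begin{corollary}\label{cor:chan}
Suppose that $P$ is livelock-free and that no event is hidden. Then the network
has a livelock if and only if $Q$ can diverge after some trace of $P$.
\end{corollary}

\begin{proof}
With nothing hidden, a livelock is a divergence of a single component. Neither
$\widehat P$ nor a relay can diverge. The component $\widehat Q$ can diverge
only between messages, and exactly where $Q$ can. Now apply
Lemma~\ref{lem:chan}.
\end{proof}

\section{Exact Livelock Analysis}

\begin{theorem}\label{thm:main}
Fix an architecture. The first of the following cases that applies determines
the status of livelock freedom for networks over it.
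\begin{enumerate}
\item Some block contains two stack nodes, or a mixed node and another node.
Then the problem is undecidable.
\item Some block contains a stack node and a bag node. Then its complement is
polynomial-time equivalent to PVASS reachability. In particular, it is
decidable and Ackermann-hard.
\item Some block contains a bag node and another node. Then it is
EXPSPACE-complete.
\item In all remaining cases it is in coNP.
\end{enumerate}
A single algorithm decides livelock freedom for all networks with an admissible
architecture, that is, for all networks outside case~1.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Let the architecture be admissible. There are finitely
many choices of sets $I_B$ that agree on the links and satisfy condition~3 of
Corollary~\ref{cor:crit}. For a fixed architecture their number is constant.
Consider one such choice.

By Lemma~\ref{lem:prof}, each $\Prof_{I_B}(B)$ is the Parikh image of a PVASS.
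Run these machines one after another, recording their letter counts in fresh
counters. Then check that the counts of each link agree, by decrementing the
corresponding counters together. The resulting PVASS has an accepting run
exactly when conditions~1 and~2 can be met. By (F1) this gives the general
algorithm. It also gives the reduction to PVASS reachability in case~2.

In case~4, every block falls under Lemma~\ref{lem:prof}(b). By (F2),
conditions~1 and~2 then form an existential Presburger formula of polynomial
size. So the existence of a livelock is in NP.

In case~3, every block either falls under Lemma~\ref{lem:prof}(b), or consists
of finite and bag nodes and so is a VASS. For each block $B$ of the first kind,
use (F2) to obtain a finite automaton of exponential size with Parikh image
$\Prof_{I_B}(B)$. Replace $B$ by a machine that performs a word accepted by
this automaton and then cycles through the letters of $I_B$, if there are any.

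The blocks now form a VASS with polynomially many counters and exponentially
many states. By Lemma~\ref{lem:merge}, which applies equally to the new
machines, the choice yields a livelock exactly when this VASS has a run with
two properties. Every new machine must finish its word, and each block $B$ must
repeat exactly the letters of $I_B$ infinitely often. The finite control can
guess a point after which only those letters occur, and can then wait for each
of them in turn. So (F4) decides the question in exponential space.

\smallskip
\emph{Lower bounds.} We apply Corollary~\ref{cor:chan} to two nodes of the
block in question. For a context-free language $L$, a grammar in Greibach
normal form yields, in polynomial time, a livelock-free stack component $G(L)$
whose terminating traces spell exactly the words of $L$.

For two stack nodes, take
\[
P=G(L_1)\semi(\$\to\STOP),\qquad Q=G(L_2)\semi(\$\to\DIV).
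\]
There is a livelock if and only if $L_1\cap L_2\ne\emptyset$, which is
undecidable.

For a mixed node and another node, let $P$ be the interleaving of
$G(L_1)\semi(\$\to\STOP)$ and $G(L_2)\semi(\$\to\STOP)$, written over two
disjoint copies of the alphabet. Let the finite component $Q$ repeatedly
perform a letter of the first copy followed by the same letter of the second,
and let it become $\DIV$ after the two copies of $\$$. Again there is a
livelock if and only if $L_1\cap L_2\neq\emptyset$. This settles case~1.

For cases~2 and~3, let $P$ be the interleaving of the bag components
\[
C_i=\inc_i\to\bigl(C_i\inter(\dec_i\to\STOP)\bigr).
\]
Its traces are the sequences of counter operations that keep all counters
non-negative. In case~3, let $Q$ be the finite control of a VASS, with one
counter operation on each transition and with $\DIV$ at the target state.
EXPSPACE-hardness follows from (F4).

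In case~2, take a PVASS with counters $1,\dots,k$. Let $L$ be the context-free
language of counter operations along those paths from the initial to the final
state that use the stack correctly. We remove the final zero test by the known
device of a complementary counter~\cite{LST}, numbered $0$. For $w\in L$, form
$w'$ by following each $\inc_i$ with $\dec_0$ and each $\dec_i$ with $\inc_0$.
The language
\[
L'=\{\inc_0^{\,n}\,w'\,\dec_0^{\,n} : w\in L,\ n\in\N\}
\]
is context-free. After $\inc_0^{\,n}w'$, counter $0$ holds $n$ minus the sum of
the other counters. Hence some word of $L'$ is a trace of $P$ exactly when some
$w\in L$ keeps all counters non-negative and returns them to zero. Taking
$Q=G(L')\semi\DIV$ completes the reduction.
\end{proof}

\section{Finite-State Networks}

For finite components and a fixed architecture there is no state explosion. The
interesting question concerns classes of architectures that grow. Let
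$\mathcal A$ be a class of architectures whose nodes are all finite. The input
is now a member of $\mathcal A$ together with a network of plain components
over it.

Say that $\mathcal A$ \emph{has large blocks} if, given $m$, one can construct
in time polynomial in $m$ a member with a block of at least $m$ nodes. Say that
it \emph{has many links} if one can likewise construct a member with a block of
at least $m$ links.

\begin{theorem}\label{thm:finite}
Livelock freedom for networks over $\mathcal A$ is:
\begin{enumerate}
\item in P, if the numbers of nodes and of links in a block are both bounded;
\item in coNP, if the number of nodes in a block is bounded, and then
coNP-complete if $\mathcal A$ has many links;
\item PSPACE-complete, if $\mathcal A$ has large blocks.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In a livelock, some block makes infinitely many steps. Try each block in
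turn as this block, and make it the root of its tree in the forest. Call a run
\emph{quiet} if it has finitely many visible events.

For a non-root block $B$ with parent link $e$, consider the subnetwork formed
by $B$ and its descendants. Let $n_B\in\N\cup\{\omega\}$ be the supremum of the
number of occurrences of $e$ in its finite runs. Let $s_B$ be true if it has a
quiet run with infinitely many occurrences of $e$. For a link $l$, let $n_l$ be
the minimum of $n_B$, and $s_l$ the conjunction of $s_B$, over the child blocks
$B$ of $l$.

Runs are closed under prefixes. So by Lemma~\ref{lem:merge}, a quiet run of a
block extends to a quiet run of its subnetwork exactly when each child link $l$
meets the following condition: either $l$ occurs a finite number of times not
exceeding $n_l$, or it occurs infinitely often and $s_l$ holds. A finite run
that meets the condition extends to a finite run.

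The transition system of a block has polynomial size, and a block has boundedly
many letters. By Lemma~\ref{lem:prof}(a) and (F3), we can therefore test in
polynomial time whether a profile contains a vector within given bounds,
written in binary. Working from the leaves upwards, such tests determine $s_B$,
and whether $n_B\ge k$ for a given $k$. They also determine whether the root
has an infinite quiet run that extends to its whole tree.

It remains to bound the numbers. Let $B$ have $N$ states, and let $T$ be the
sum of those values $n_l$ of its child links that are finite. Suppose that a
run within these bounds has more than $N(T+1)$ occurrences of $e$. Then some
segment of it contains more than $N$ of them and no link with finite $n_l$.
That segment contains a cycle through $e$, which can be repeated, so
$n_B=\omega$. Hence $n_B$ is either $\omega$ or at most $N(T+1)$. It has
polynomially many bits, and binary search finds it.

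\smallskip
(2) For membership, guess the sets $I_B$ of Corollary~\ref{cor:crit}, and apply
Lemma~\ref{lem:prof}(a) and (F2).

For hardness, take a directed graph with $m$ vertices. Since blocks have
bounded size and $\mathcal A$ has many links, we can find a member in which one
node $u$ participates in $m$ links $l_1,\dots,l_m$. Choose a participant $v_i$
of $l_i$ outside the block of $u$. By Lemma~\ref{lem:forest}, $v_i$
participates in no other $l_j$. Put $l_i\to\STOP$ at $v_i$. Let $u$ follow a
walk in the graph, performing $l_i$ whenever it visits vertex $i$, and let it
become $\DIV$ after $m$ visits. All other nodes always allow the events $l_i$,
and nothing is hidden. There is a livelock if and only if the graph has a
Hamiltonian path.

\smallskip
(3) Membership follows by searching for a reachable silent cycle on the fly.
For hardness, we reduce from the problem of whether deterministic automata
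$A_1,\dots,A_m$ over $\{0,1\}$ accept a common word, which is
PSPACE-complete~\cite{Koz}.

Take nodes $v_1,\dots,v_m$ in one block. For each $j\ge2$, choose two paths
from $v_1$ to $v_j$ as in Section~\ref{sec:chan}, and let $c$ bound the lengths
of all these paths. With $\Gamma=\{0,1,\$\}$, the values of $K$ are $4c$, $5c$
and $6c$. Let $\bar\gamma$ be the letter with $K(\gamma)+K(\bar\gamma)=10c$.

The network proceeds in rounds. In each round, every $v_j$ chooses a letter for
itself. It chooses either a bit, which it feeds to $A_j$, or $\$$, which it may
choose only if $A_j$ is in an accepting state. A round consists of phases
$2,\dots,m$. In phase $j$, the nodes $v_1$ and $v_j$ each perform the messages
for $\gamma\bar\gamma$ on the paths chosen for $j$, where $\gamma$ is the
node's own letter. Every other node that meets these paths acts as a relay
until it has performed each of its events on them exactly $10c$ times. The
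remaining nodes skip the phase, and a node that takes part in no phase is
$\STOP$. After a round in which it chose $\$$, the node $v_1$ becomes $\DIV$,
and any other $v_j$ stops. Nothing is hidden. A relay has at most four events
in a phase, so all the components have polynomial size.

If the automata accept a common word, executing the phases in order leads to
$\DIV$. Conversely, suppose that $v_1$ reaches $\DIV$. In each phase that uses
an event, every participant performs that event exactly $10c$ times, whichever
letters were chosen. All participants therefore assign a given occurrence to
the same round and phase. So the occurrences belonging to one phase form a run
of the network of Section~\ref{sec:chan}.

When $v_1$ has finished phase $j$, inequality \eqref{eq:lag} shows that $v_j$
has performed $f'$ more than $9c$ times in that phase. It has thus completed
its first message. By Lemma~\ref{lem:chan}(ii), the two nodes chose the same
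letter. Hence all the nodes $v_j$ chose the same word followed by $\$$, and
every $A_j$ accepts that word.
\end{proof}

Part~1 bears on a suggestion in~\cite{OPRW}, namely to collapse the events of a
channel into one. Identifying events that have the same participants and the
same visibility preserves every run, and so is sound for proving livelock
freedom. Suppose that the components form a tree of bounded degree, such as a
pipeline, and that the channels between them are hidden. After collapsing, each
block is a single node. The collapsed network can then be analysed in
polynomial time with no further loss of precision. By part~3, the uncollapsed
problem is PSPACE-complete, already for pipelines with two events per channel.

\section{Recursion Through Synchronisation}

So far recursion has been confined to components. We now let it pass through
the parallel composition and hiding of a network, so that the system can grow
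without bound as it runs.

\begin{definition}
Let $\Pi$ be a set of \emph{port events}. A \emph{recursive network} is a
finite system of equations $X_i=F_i$, with main variable $X_1$, in which each
$F_i$ is one of the following:
\begin{itemize}
\item $\STOP$, or $a\to X_j$ with $a\in\Pi$, or $X_j\sqcap X_k$;
\item a network whose set of visible events is $\Pi$ and whose termination is
blocked. Some of its nodes may be \emph{variable nodes}. Such a node holds a
variable $X_j$, with the port events renamed bijectively to the events of that
node.
\end{itemize}
For the purpose of admissibility, variable nodes count as finite.
\end{definition}

\begin{theorem}\label{thm:rec}
\leavevmode
\begin{enumerate}
\item With one port event, livelock freedom is decidable for recursive networks
whose architectures are admissible. It is in coNP if the components are finite
and plain and the blocks have boundedly many nodes.
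\item With two port events it is undecidable, even if every architecture
consists of one finite node and one variable node.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Pi=\{e\}$. Write $[n]$ for the process that performs $e$ exactly $n$
times and stops. Write $\dv{d}$ for the one that performs $e$ exactly $d$ times
and becomes $\DIV$, and $[\omega]$ for $\mu X.\,e\to X$. A process that cannot
terminate and has no visible event other than $e$ has the same denotation as
one of these. They form a complete chain
\[
\dv{0}\sqsubseteq\dv{1}\sqsubseteq\cdots\sqsubseteq[\omega]\sqsubseteq\cdots
\sqsubseteq[1]\sqsubseteq[0].
\]
The right-hand sides define a continuous map $F$ on tuples over this chain. The
denotation of the system is the least fixed point of $F$, which is also the
least tuple $x$ with $F(x)\sqsubseteq x$. Consequently $X_1$ has a livelock if
and only if
\begin{equation}\label{eq:pre}
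\text{some tuple $x$ satisfies $F(x)\sqsubseteq x$ and has $x_1=\dv{d}$ for
some $d$.}
\end{equation}

Each inequality $F_i(x)\sqsubseteq x_i$ asserts the existence of a single run
of the process $F_i(x)$:
\begin{itemize}
\item for $x_i=\dv{d}$, an infinite run with at most $d$ occurrences of $e$;
\item for $x_i=[n]$, a run that is infinite or has $n$ occurrences of $e$;
\item for $x_i=[\omega]$, an infinite run.
\end{itemize}
The last item uses K\"onig's lemma, since the transition system is finitely
branching.

Guess which of the three forms each $x_i$ has, and treat its number as an
unknown. If $F_i$ is $\STOP$, a prefix or a choice, the inequality is a Boolean
combination of linear constraints on the unknowns.

Suppose that $F_i$ is a network. Add a node that always allows $e$. This
changes no other block, and it makes $e$ a link. A variable node has one event,
so it forms a block by itself, and its profiles are linear in its unknown:
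\begin{itemize}
\item $[n]$ has finite runs only, with any count up to $n$;
\item $\dv{d}$ has finite runs with any count up to $d$, and an eventually
silent infinite run with count $d$;
\item $[\omega]$ has runs with any finite count, and a run with count $\omega$.
\end{itemize}
Now guess the sets $I_B$ for the required run. By Lemma~\ref{lem:merge}, its
existence is expressed by linear constraints and by membership of vectors in
the profiles of the remaining blocks.

Thus \eqref{eq:pre} is a finite disjunction of systems of linear constraints
and profile memberships. A PVASS can guess the unknowns, generate the profile
vectors one after another by Lemma~\ref{lem:prof}, and check the constraints
with its counters. So (F1) decides \eqref{eq:pre}. For finite components and
bounded blocks, Lemma~\ref{lem:prof}(a) and (F2) turn each guessed disjunct
into an existential Presburger formula of polynomial size.

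\smallskip
(2) Let $\Pi=\{0,1\}$, and take a deterministic Turing machine on a one-way
infinite blank tape that never moves off the left end. Represent a tape square
by a finite component that stores one symbol. It communicates with its left
neighbour on $\{0,1\}$ and with its right neighbour on $\{0',1'\}$.

The square holding the head performs a step of the machine. It then passes the
head to a neighbour by performing a fixed-length binary code of the new control
state. It stops if the machine halts. A square without the head remembers on
which side the head lies, and accepts a code only from that side. In
particular, two squares without the head never interact.

Let $C_b$ be a blank square that has just received the first bit $b$ of a code
from the left. Let $C_{\mathit{init}}$ be the leftmost square in its initial
state. With $R$ renaming $0,1$ to $0',1'$, put
\begin{align*}
X_1&=(C_{\mathit{init}}\parallel_{\{0',1'\}}Z[R])\setminus\{0',1'\},\\
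Z&=(0\to Y_0)\sqcap(1\to Y_1),\\
Y_b&=(C_b\parallel_{\{0',1'\}}Z[R])\setminus\{0',1'\}.
\end{align*}
A new square is created only when the head first reaches it, and a wrong choice
in $Z$ leads to deadlock. Every run therefore follows the computation of the
machine, using finitely many silent steps for each of its steps, and some run
follows all of it. So $X_1$ is livelock-free if and only if the machine halts.
\end{proof}

\begin{example}
Let $T=c\to c\to e\to e\to T$, let $R$ rename $e$ to $c$, and consider
\[
X=\underbrace{e\to\cdots\to e}_{k}\to
\bigl((T\parallel_{\{c\}}X[R])\setminus\{c\}\bigr).
\]
The rules of~\cite{OPRW} are inconclusive for every $k$, because the only guard
of the recursion is renamed and then hidden. The right-hand side maps $\dv{0}$
to $\dv{k}$. For $d\ge1$ it maps $\dv{d}$ to $\dv{d'}$, where
$d'=k+2\lfloor(d-1)/2\rfloor$. Condition \eqref{eq:pre} holds with $d=k$ when
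$k\le2$. When $k\ge3$ we always have $d'>d$. So $X$ is livelock-free exactly
when $k\ge3$.
\end{example}

\section{Future Work}

Some gaps remain in the complexity bounds. Case~4 of Theorem~\ref{thm:main}
gives only an upper bound, and we have not determined which of its
architectures admit polynomial time. Case~2 is settled only relative to PVASS
reachability. Theorem~\ref{thm:finite} gives no lower bounds for classes whose
blocks grow very slowly.

Theorem~\ref{thm:rec} requires all events of a recursive process other than its
port to be hidden. If further visible events are allowed, the denotations no
longer form a chain, and a different argument is needed. It would also be
natural to add unbounded buffers as a kind of connection, and to relate the
outcome to~\cite{CHS}. Finally, we have not implemented the analysis. For small
finite-state blocks it amounts to a query in linear integer arithmetic, which
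could be tried on the benchmarks of~\cite{OPRW} after collapsing channels.

\appendix

\section{Proofs for Section~\ref{sec:sem}}\label{app:nf}

\begin{proof}[Proof of Lemma~\ref{lem:nf}]
Replace $\Box$ by $\sqcap$ and $\DIV$ by $\mu X.X$, and give all bound
variables distinct names. Each hiding or renaming acts on transition labels as
a relation on the events and $\tau$, which relates $\tau$ only to itself. These
relations generate a finite monoid under composition.

For each subterm $Q$ and each element $h$ of this monoid, introduce a variable
$\langle Q,h\rangle$. It stands for $Q$ with its labels transformed by $h$. The
equations are as follows.
\begin{itemize}
\item $\langle\STOP,h\rangle=\STOP$ and $\langle\SKIP,h\rangle=\SKIP$.
\item $\langle a\to Q,h\rangle$ is the choice among the processes
$b\to\langle Q,h\rangle$ with $a\mathrel{h}b$. It is $\STOP$ if there are none.
\item $\langle Q\oplus Q',h\rangle=\langle Q,h\rangle\oplus\langle Q',h\rangle$
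for $\oplus\in\{\sqcap,\semi,\inter\}$.
\item If $Q'$ applies a hiding or renaming with relation $g$ to $Q$, then
$\langle Q',h\rangle=\langle Q,h\circ g\rangle$.
\item $\langle\mu X.Q,h\rangle$ and $\langle X,h\rangle$ both equal
$\langle Q,h\rangle$.
\end{itemize}
Write an equation $X=Y$ as $X=Y\sqcap Y$, and split longer right-hand sides
using fresh variables. The main variable is that of the whole component with
the identity relation.

No operator of a component synchronises on an event, so the action of $h$
commutes with every operator. Runs of the two systems therefore correspond, up
to the extra $\tau$-steps of the new one. Each cycle among the equations passes
through a recursion of the original term, whose unfolding is a $\tau$-step
there too. Hence a run that simulates only finitely many original steps is
finite. The traces and divergences are thus unchanged. For a plain component
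the monoid is trivial.
\end{proof}

\section{Proofs for Section~\ref{sec:blocks}}\label{app:prof}

In each of the following constructions, all letters other than the links
outside $I$ are erased at the end.

\begin{proof}[Proof of Lemma~\ref{lem:prof}(a)]
Take the transition system of $B$ as the automaton. If $I=\emptyset$, make all
states accepting. Otherwise make a state accepting if it lies on a closed walk
whose set of letters is exactly $I$. These states are found from the strongly
connected components of the transitions with letters in $I$.

An accepted word extends to a suitable infinite run by repeating the walk.
Conversely, a run that repeats exactly the letters of $I$ reaches an accepting
state after its last letter outside $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prof}(b)]
We first describe the runs of $B$ by a grammar with two kinds of nonterminal. A
\emph{closed} nonterminal stands for a computation that must terminate, and
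produces only closed nonterminals. An \emph{open} nonterminal stands for a
computation for which nothing waits, and always has the production
$Y\to\varepsilon$. The start symbol is open. Every production other than these
$\varepsilon$-productions emits a letter. A \emph{run tree} is a possibly
infinite derivation tree in which each subtree with a closed root is finite.

Suppose that $B$ is a single node. For each variable $X$, take a closed
nonterminal $X^{\tick}$ and an open one $X^{\bullet}$. With $m$ ranging over
$\{\tick,\bullet\}$, and $\ell(a)$ denoting the letter of $a$, the further
productions are:
\[
\begin{array}{ll}
X=\SKIP: & X^{\tick}\to\sil\\
X=a\to Y: & X^m\to\sil\;\ell(a)\,Y^m\\
X=Y\sqcap Z: & X^m\to\sil\,Y^m \mid \sil\,Z^m\\
X=Y\inter Z: & X^m\to\sil\,Y^mZ^m\\
X=Y\semi Z: & X^m\to\sil\,Y^{\tick}Z^m,\qquad
X^{\bullet}\to\sil\,Y^{\bullet}.
\end{array}
\]
A run gives a run tree by recording its unfoldings. Conversely, a run tree
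gives a run: execute its nodes fairly, and delay the right operand of each
$\semi$ until the finite subtree on its left is finished. Both translations
preserve the counts of the links and the set of letters that occur infinitely
often.

If $B$ consists of finite nodes and at most one stack node, it is a pushdown
system. We may assume that it has a bottom symbol that is never popped. The
usual triple construction gives a grammar with the same properties. Its closed
nonterminals $[p\gamma q]$ describe runs from state $p$ that pop $\gamma$ and
end in state $q$. Its open nonterminals $[p\gamma]$ describe runs from $p$ that
never expose the stack below $\gamma$.

We now reduce run trees to finite derivations. For an open $Y$ and
$\emptyset\ne J\subseteq I$, call $(Y,J)$ a \emph{pump} if $Y\Rightarrow^+uYv$
for some terminal word $uv\in I^*$ that contains every letter of $J$. This is
an emptiness test for a context-free language under a regular constraint.

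Form a new grammar with nonterminals $(Y,J)$, where $J\subseteq I$, and
$J=\emptyset$ if $Y$ is closed. Its productions are the old ones, with $J$
partitioned among the open nonterminals on the right. If there are no such
nonterminals, $J$ must be empty. Add the production $(Y,J)\to\varepsilon$ for
each pump. The start symbol is the old one paired with $I$. For bounded $|I|$
this grammar is computed in polynomial time.

Given a finite derivation in the new grammar, repeat each of its pumps for
ever. The result is a run tree in which exactly the letters of $I$ occur
infinitely often. The counts of the other letters are unchanged.

Conversely, take a run tree in which exactly the letters of $I$ occur
infinitely often. For each $a\in I$, K\"onig's lemma gives an infinite branch
on which every subtree contains infinitely many occurrences of $a$. Its nodes
are open. Fix a depth below all letters outside $I$, and below all the points
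at which distinct chosen branches separate.

Consider a chosen branch, and let $J$ be the set of letters for which it was
chosen. Each letter of $J$ occurs on or beside the branch at arbitrarily great
depths. So some nonterminal $Y$ occurs twice on the branch, below the fixed
depth, with all of $J$ produced in between. Make the side subtrees between the
two occurrences finite, by applying $\varepsilon$-productions at open nodes
deep enough to keep these letters. This shows that $(Y,J)$ is a pump.

Cut each chosen branch at its pump. Make the rest of the tree finite in the
same way, keeping all letters outside $I$. We obtain a derivation in the new
grammar with the same counts of those letters.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prof}(c)]
The block is a finite control with counters and at most one stack. We may
assume that the stack has a bottom symbol that is never popped, and that each
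transition rewrites the top symbol. If $I=\emptyset$, the PVASS simulates a
finite run and then clears its storage.

Let $I\ne\emptyset$. Call a finite segment of a run a \emph{loop} if:
\begin{itemize}
\item its set of letters is exactly $I$;
\item it starts and ends with the same control state and top stack symbol;
\item the stack never becomes shorter than it was at the start of the segment;
\item its net effect on every counter is non-negative.
\end{itemize}
A loop can be repeated for ever.

Conversely, take a run that repeats exactly the letters of $I$ infinitely
often. There are infinitely many moments after which the stack never becomes
shorter. By the pigeonhole principle and Dickson's lemma, an infinite
subsequence of them has the same control state and top symbol, and
non-decreasing counter values. Take two moments of this subsequence that come
after the last letter outside $I$ and have all letters of $I$ between them.
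They delimit a loop.

Hence $\Prof_I(B)$ is the set of counts of finite runs that end with a loop.
The PVASS simulates such a run and guesses where the loop starts. It checks the
first three conditions with its finite control and a mark on the stack. For the
fourth, it records the increments and the decrements of each counter during the
loop in two fresh counters. At the end it cancels these against each other, and
clears all storage except the counters that record decrements. Acceptance then
requires that each counter was incremented at least as often as it was
decremented.
\end{proof}

\end{document}
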